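# Expressive Completeness for Horn Description Logics: Interpolation, Undecidability, and the Guarded Fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung, Papacchini, Wolter and Zakharyaschev introduced Horn simulations to characterize the description logic horn$\mathcal{ALC}$ and the Horn guarded fragment hornGF. We determine how far such characterizations reach. Over arbitrary structures, we strengthen their van Benthem style theorem for horn$\mathcal{ALC}$ to an interpolation theorem that holds under any $\mathcal{ALC}$-TBox and places no restriction on the players. We then prove that it is undecidable whether an $\mathcal{ALC}$-TBox of depth 1 is equivalent to a horn$\mathcal{ALC}$-TBox. Hence no effective notion of simulation characterizes these TBoxes over finite structures, which corrects three claims of the original paper. Finally, we answer both of its open questions on expressive completeness for hornGF. There is a guarded formula that is preserved under all guarded Horn simulations but is not equivalent to a hornGF-formula, even over finite structures.

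## I. Introduction

Horn description logics restrict disjunction so that query answering becomes tractable in data complexity. The restriction is syntactic, so one would like to know which ontologies can be rewritten to satisfy it. Jung, Papacchini, Wolter and Zakharyaschev [1] approached this question through *Horn simulations*, which relate sets of elements of one structure to single elements of another. They state three expressive completeness results.

1. An $\mathcal{ALC}$-concept is equivalent to a horn$\mathcal{ALC}$-concept iff it is preserved under Horn simulations [1, Thm. 6].
2. An $\mathcal{ALC}$-TBox is equivalent to a horn$\mathcal{ALC}$-TBox iff it is preserved under global Horn simulations [1, Thm. 7].
3. A first-order (FO) formula is equivalent to a hornGF-formula iff it is preserved under generalized guarded Horn simulations in which player 1 may only choose intersections of FO-definable sets [1, Thm. 12].

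Results 1 and 2 are also asserted for finite structures and without increase in depth, and decidability is inferred. For result 3, two questions are left open: whether the restriction on player 1 can be dropped, and whether the result holds over finite structures.

Our first contribution is an interpolation theorem (Theorem 1). An $\mathcal{ALC}$-TBox, or a concept under a TBox, entails an FO-formula along Horn simulations exactly when there is a horn$\mathcal{ALC}$ interpolant. This contains the equivalences 1 and 2 over arbitrary structures and extends 1 to definability modulo a TBox. The proof uses saturated models, an approach which in [1] appeared to require a restriction on player 1. We avoid the restriction by showing that, in a sufficiently rich model, every move of player 1 contains a move that compactness can handle.

A new argument is needed even for equivalence 2, because its proof in [1] has a gap (Example 1). Our second contribution shows that the other claims about TBoxes cannot be rescued. Equivalence to a horn$\mathcal{ALC}$-TBox is undecidable (Theorem 2), the required depth has no computable bound, and the characterization fails over finite structures (Corollary 2). The Ehrenfeucht–Fraïssé theorems of [1] and its result for concepts are not affected.

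Our third contribution answers both open questions about hornGF negatively, with a single formula (Theorem 3).

**Related Work.** Lutz, Piro and Wolter [2] characterized $\mathcal{ALC}$- and $\mathcal{EL}$-TBoxes and proved that $\mathcal{ALC}$-to-$\mathcal{EL}$ rewritability is decidable. Kaminski and Cuenca Grau [3] showed, assuming $\mathrm{PTime}\ne\mathrm{NP}$, that a different kind of Horn rewritability is undecidable. It concerns $\mathcal{ALCF}$ and equisatisfiability with all datasets, rather than $\mathcal{ALC}$ and logical equivalence. Fortin, Konev and Wolter [4] used Horn simulations to refute the existence of interpolants in a prescribed signature; we prescribe no signature. Van Benthem, ten Cate and Yang [5] discuss modal preservation theorems that do transfer to finite structures.

Entailment along a relation is due to Barwise and van Benthem [6]. Our constructions build on two examples from the proof of [1, Thm. 1]. Axiom (1) below follows the pattern of their TBox $\mathcal T_{horn}$, and the first step of Lemma 6 uses the choice of witnesses behind their concept $C_\nabla$.

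## II. Preliminaries

Vocabularies are finite and relational. We use the standard syntax and semantics of $\mathcal{ALC}$. A TBox is a finite set of inclusions, and *depth* means the nesting depth of $\exists R$ and $\forall R$. The $\mathcal{EL}$-concepts are built from concept names and $\top$ using $\sqcap$ and $\exists R$; the $\mathcal{ELU}$-concepts may also use $\sqcup$. The horn$\mathcal{ALC}$-concepts, or *Horn concepts*, are given by
$$H::=\bot\mid\top\mid A\mid H\sqcap H\mid L\to H\mid\exists R.H\mid\forall R.H,$$
with $L$ in $\mathcal{ELU}$. A horn$\mathcal{ALC}$-TBox consists of inclusions $L\sqsubseteq H$. We write $\mathfrak A,X\le\mathfrak B,b$ if every Horn concept true throughout $X$ is true at $b$.

A *simulation* from $\mathfrak B$ to $\mathfrak A$ is a relation such that, whenever $b$ is related to $a$, the concept names true at $b$ are true at $a$ and each $R$-successor of $b$ is related to an $R$-successor of $a$. We then say that $a$ *simulates* $b$.

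**Definition 1 (Horn simulation [1]).** A Horn simulation between $\mathfrak A$ and $\mathfrak B$ is a set $Z$ of pairs $(X,b)$, with $\emptyset\ne X\subseteq\mathrm{dom}(\mathfrak A)$ and $b\in\mathrm{dom}(\mathfrak B)$, each of which satisfies:

- *(atom)* every concept name true throughout $X$ is true at $b$;
- *(forth)* if each element of $X$ has an $R$-successor in $Y$, then $(Y',b')\in Z$ for some $Y'\subseteq Y$ and some $R$-successor $b'$ of $b$;
- *(back)* for each $R$-successor $b'$ of $b$, there is a set $Y$ of $R$-successors of elements of $X$ with $(Y,b')\in Z$;
- *(sim)* every element of $X$ simulates $b$.

We write $\mathfrak A,X\preceq\mathfrak B,b$ if some Horn simulation contains $(X,b)$. We write $\mathfrak A\preceq\mathfrak B$, and speak of a *global* Horn simulation, if every $b$ has such an $X$.

By [1, Lemma 3], $\mathfrak A,X\preceq\mathfrak B,b$ implies $\mathfrak A,X\le\mathfrak B,b$. So global Horn simulations preserve horn$\mathcal{ALC}$-TBoxes. We also use three standard facts.

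- Every structure has an $\omega$-saturated elementary extension [7].
- If $\mathfrak A$ is $\omega$-saturated and $a$ satisfies all $\mathcal{EL}$-concepts true at $b$ in $\mathfrak B$, then $a$ simulates $b$.
- Every satisfiable formula of the guarded fragment GF has a finite model [8]. Thus, for GF-formulas and $\mathcal{ALC}$-TBoxes, equivalence over finite structures coincides with equivalence.

## III. Interpolation for horn$\mathcal{ALC}$

We begin by showing that TBoxes cannot be treated at a fixed depth.

**Example 1.** Let $\mathcal T$ consist of
$$Q\sqsubseteq\exists S.(P\to\exists S.\top),\qquad \exists S.\exists S.\top\sqsubseteq Q\sqcap\forall S.P,\qquad \exists R.(Q\sqcap\forall S.P)\sqsubseteq A.$$
This TBox has depth 2. Given the first two inclusions, the third is equivalent to $\exists R.\exists S.\exists S.\top\sqsubseteq A$. So $\mathcal T$ is equivalent to a horn$\mathcal{ALC}$-TBox of depth 3. Define a model $\mathfrak A$ of $\mathcal T$ by
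$$R=\{(a_1,c_1),(a_2,c_2)\},\qquad S=\{(c_1,d_1),(d_1,e_1),(c_2,d_2),(c_2,e_2)\},$$
$A=\{a_1\}$, $Q=\{c_1,c_2\}$ and $P=\{d_1,d_2\}$. Obtain $\mathfrak B$ by adding an unlabelled element $b$ with $R(b,c_1)$. Then $\mathfrak B\not\models\mathcal T$.

Every Horn concept of depth $\le2$ true at $a_1$ and $a_2$ is true at $b$. This follows by induction, since $a_2$ is unlabelled, $a_1$ has the same successors as $b$, and both satisfy all $\mathcal{ELU}$-concepts of depth $\le 2$ true at $b$. Hence $\mathcal T$ has no horn$\mathcal{ALC}$ equivalent of depth 2, contrary to [1, Thm. 7].

The proof in [1] truncates a tree and attaches a product at each leaf. This secures *(sim)* at the leaves but not at their ancestors. In the example it restores $e_1$, and $a_2$ does not simulate $b$.

**Theorem 1 (interpolation).** *Let $\mathcal T$ be an $\mathcal{ALC}$-TBox, $C$ an $\mathcal{ALC}$-concept and $\Theta$ a set of FO-sentences.*

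*(i) For an FO-formula $\chi(x)$, the following are equivalent:*

- *some Horn concept $H$ satisfies $\mathcal T\models C\sqsubseteq H$ and $\Theta\models\forall x\,(H(x)\to\chi(x))$;*
- *$\mathfrak B\models\chi(b)$ whenever $\mathfrak A\models\mathcal T$, $\mathfrak B\models\Theta$, $X\subseteq C^{\mathfrak A}$ and $\mathfrak A,X\preceq\mathfrak B,b$.*

*(ii) For an FO-sentence $\chi$, the following are equivalent:*

- *some horn$\mathcal{ALC}$-TBox $\mathcal H$ satisfies $\mathcal T\models\mathcal H$ and $\Theta\cup\mathcal H\models\chi$;*
- *$\mathfrak B\models\chi$ whenever $\mathfrak A\models\mathcal T$, $\mathfrak B\models\Theta$ and $\mathfrak A\preceq\mathfrak B$.*

We may assume that $\mathcal T$ is satisfiable, and that $\mathcal T$ and $C$ are written without $\forall R$. Let $\mathrm{cl}$ consist of their subconcepts and all concept names. The *type* of an element of a model of $\mathcal T$ is the set of members of $\mathrm{cl}$ and negations of members of $\mathrm{cl}$ true at it. There are finitely many types. Write $t\to_Rs$ if $D\in s$ implies $\exists R.D\in t$, for all $\exists R.D\in\mathrm{cl}$.

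Fix an $\omega$-saturated $\mathfrak B$ and an infinite cardinal $\kappa\ge|\mathfrak B|$. A *cone* is a pair $\gamma=(t,F)$, where $t$ is a type and $F\subseteq\mathrm{dom}(\mathfrak B)$ is finite. In a model of $\mathcal T$, let $[\gamma]$ be the set of elements of type $t$ that simulate every member of $F$. For a set $\Delta$ of cones, put $[\Delta]=\bigcup_{\gamma\in\Delta}[\gamma]$.

Let $\Gamma_\gamma$ consist of $t$ and all $\mathcal{EL}$-concepts true at some member of $F$. We write $\Gamma\models_{\mathcal T}D$ if, in all models of $\mathcal T$, every element satisfying $\Gamma$ satisfies $D$.

**Lemma 1.** *There is a model $\mathfrak A$ of $\mathcal T$ with the following properties.*

*(a) For all cones $\gamma$ and concepts $D$, we have $[\gamma]\subseteq D^{\mathfrak A}$ iff $\Gamma_\gamma\models_{\mathcal T}D$.*

*(b) Let $t$ be a type and, for each role $R$, let $U_R$ be a set of at most $\kappa$ elements. Suppose that, for all $\exists R.D\in\mathrm{cl}$, we have $\exists R.D\in t$ iff $U_R$ meets $D^{\mathfrak A}$. Then some element of type $t$ has exactly $U_R$ as its set of $R$-successors, for each $R$.*

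*Proof.* For each $\gamma$ and $D$ with $\Gamma_\gamma\not\models_{\mathcal T}D$, take an $\omega$-saturated model of $\mathcal T$ with an element satisfying $\Gamma_\gamma\cup\{\neg D\}$. This element lies in $[\gamma]$. Start with the disjoint union of these models.

In each of $\kappa^+$ stages, add for all data as in (b) a new element with the concept names in $t$ and the prescribed successors. Take unions at limits. The new element has type $t$, so it satisfies the inclusions of $\mathcal T$. Old elements receive no new successors. This gives the implication from left to right in (a), and the converse holds in every model of $\mathcal T$. Property (b) follows from the regularity of $\kappa^+$. ∎

From now on, cones are evaluated in $\mathfrak A$. Put $\Delta+b=\{(t,F\cup\{b\})\mid(t,F)\in\Delta\}$.

**Lemma 2.** *If $\Delta$ is finite and $\mathfrak A,[\Delta]\le\mathfrak B,b$, then $\mathfrak A,[\Delta+b]\le\mathfrak B,b$.*

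*Proof.* Let the Horn concept $H$ hold throughout $[\Delta+b]$. By (a) and compactness, for each $\gamma\in\Delta$ there is an $\mathcal{EL}$-concept $L_\gamma$ true at $b$ with $\Gamma_\gamma\models_{\mathcal T}L_\gamma\to H$. Let $L$ be the conjunction of the $L_\gamma$. Then $L\to H$ holds throughout $[\Delta]$, and hence at $b$. So $H$ holds at $b$. ∎

**Lemma 3.** *If $\Delta$ is finite and $\mathfrak A,[\Delta]\le\mathfrak B,b$, then $\mathfrak A,[\Delta+b]\preceq\mathfrak B,b$.*

*Proof.* The *$R$-demands* of a cone $\gamma=(t,F)$ are the following finite sets of cones:

- $\{(s,\emptyset)\mid t\to_Rs,\ D\in s\}$, for each $\exists R.D\in t$;
- $\{(s,\{f'\})\mid t\to_Rs\}$, for each $R$-successor $f'$ of a member of $F$.

There are at most $\kappa$ of them. Every element of $[\gamma]$ has an $R$-successor in $[\Lambda]$ for each $R$-demand $\Lambda$. When $[\gamma]\ne\emptyset$, there is a converse.

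$(*)$ *Let $U$ be a set of at most $\kappa$ elements whose types $s$ all satisfy $t\to_Rs$. If $U$ meets $[\Lambda]$ for every $R$-demand $\Lambda$, then $U$ is the set of $R$-successors of an element of $[\gamma]$.*

To see this, put $U_R=U$. For every other role $R'$, form $U_{R'}$ by choosing one element for each $R'$-demand. The element supplied by (b) has type $t$. It has the concept names of each $f\in F$ because $[\gamma]\neq\emptyset$, and the demands of the second kind ensure that it simulates $f$.

Let $Z$ consist of all pairs $([\Delta+b],b)$ with $\Delta$ and $b$ as in the lemma. Consider such a pair $(X,b)$, and disregard the cones of $\Delta+b$ with empty extension. By Lemma 2, $\mathfrak A,X\le\mathfrak B,b$. This gives *(atom)* and, using $\bot$, also $X\ne\emptyset$. Condition *(sim)* holds by definition.

For *(forth)*, let $Y$ be any set containing an $R$-successor of each element of $X$. We claim that every $\gamma\in\Delta+b$ has an $R$-demand $\Lambda_\gamma$ with $[\Lambda_\gamma]\subseteq Y$. Otherwise, choose an element of $[\Lambda]\setminus Y$ for every $R$-demand $\Lambda$ of $\gamma$. Then $(*)$ gives an element of $X$ with no $R$-successor in $Y$, a contradiction.

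Let $\Delta'=\bigcup_\gamma\Lambda_\gamma$, which is finite. If a Horn concept $H$ holds throughout $[\Delta']$, then $\exists R.H$ holds throughout $X$, and hence at $b$. Horn concepts are closed under conjunction, so saturation gives an $R$-successor $b'$ of $b$ with $\mathfrak A,[\Delta']\le\mathfrak B,b'$. Then $([\Delta'+b'],b')\in Z$ and $[\Delta'+b']\subseteq Y$.

For *(back)*, let $b'$ be an $R$-successor of $b$. Let $\Delta'$ consist of all $(s,\emptyset)$ such that $t\to_Rs$ for some $(t,F)\in\Delta+b$. By $(*)$, $[\Delta']$ is exactly the set of $R$-successors of elements of $X$. If $H$ holds throughout $[\Delta']$, then $\forall R.H$ holds at $b$, and so $H$ holds at $b'$. Hence $([\Delta'+b'],b')\in Z$. ∎

*Proof of Theorem 1.* In both parts, the first condition implies the second by preservation.

For the converse in (i), let $\Phi$ be the set of Horn concepts $H$ with $\mathcal T\models C\sqsubseteq H$. By compactness, it suffices to show that $\mathfrak B\models\chi(b)$ whenever $\mathfrak B$ is an $\omega$-saturated model of $\Theta$ and $b$ satisfies $\Phi$. Take $\mathfrak A$ from Lemma 1 and $\Delta=\{(t,\emptyset)\mid C\in t\}$. By (a), $\mathfrak A,[\Delta]\le\mathfrak B,b$. By Lemma 3, the second condition applies with $X=[\Delta+b]$.

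For (ii), let $\mathfrak B$ be an $\omega$-saturated model of $\Theta$ and of all horn$\mathcal{ALC}$-inclusions entailed by $\mathcal T$. The same argument with $C=\top$ applies to every $b$, with the same $\mathfrak A$. So $\mathfrak A\preceq\mathfrak B$ and $\mathfrak B\models\chi$, and compactness gives $\mathcal H$. ∎

**Corollary 1 (expressive completeness).** *(i) An $\mathcal{ALC}$-concept is equivalent modulo an $\mathcal{ALC}$-TBox $\mathcal T$ to a Horn concept iff it is preserved under Horn simulations between models of $\mathcal T$.*

*(ii) An $\mathcal{ALC}$-TBox is equivalent to a horn$\mathcal{ALC}$-TBox iff it is preserved under global Horn simulations.*

*Proof.* For (i), take $\Theta=\mathcal T$ and $\chi=C$. For (ii), take $\Theta=\emptyset$ and $\chi=\mathcal T$. ∎

## IV. Undecidability of horn$\mathcal{ALC}$-Definability

**Theorem 2 (undecidability).** *Deciding whether an $\mathcal{ALC}$-TBox is equivalent to a horn$\mathcal{ALC}$-TBox is $\Sigma^0_1$-complete. This holds already for TBoxes of depth 1 with two role names and a single non-Horn inclusion.*

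The problem is in $\Sigma^0_1$ because equivalence of $\mathcal{ALC}$-TBoxes is decidable. For hardness, let $M$ be a deterministic Turing machine started on an empty two-way infinite tape.

Let $\Sigma$ consist of its tape symbols and its state–symbol pairs. Let $\square$ be the blank and $s$ the pair of the initial state and $\square$. A letter is *halting* if it contains a halting state. There is a function $\delta\colon\Sigma^3\to\Sigma$ that computes the next content of a cell from the contents of its left neighbour, itself and its right neighbour. For a finite or infinite word $w$, define a word $f(w)$ of the same length by
$$f(w)_k=\delta(w_{k-2},w_{k-1},w_k),\qquad w_{-2}=w_{-1}=\square.$$
The map $f$ commutes with taking prefixes. Put $c_n=f^n(s\square^\omega)$. Position $k$ of $c_n$ holds the content of cell $k-n$ at time $n$. So $M$ halts iff some $c_n$ contains a halting letter.

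We use concept names $a^0$ and $a^1$ for $a\in\Sigma$, and think of them as two *tracks*. The TBox $\mathcal T_M$ has the following inclusions, for $i\in\{0,1\}$, $a,b,c\in\Sigma$ and halting $h$:

$$E\sqsubseteq\exists R.\big((\neg N\sqcap\neg O)\sqcup W_0\sqcup W_1\sqcup F\big),\tag{1}$$
$$N\sqcap O\sqsubseteq\bot,\qquad W_i\sqsubseteq O,\tag{2}$$
$$E\sqsubseteq\exists R.J,\qquad J\sqsubseteq N\sqcap s^0\sqcap\exists S.I,\qquad I\sqsubseteq\square^0\sqcap\exists S.I,\tag{3}$$
$$\exists R.W_i\sqsubseteq\forall R.K^i_{\square\square},\qquad K^i_{ab}\sqcap c^i\sqsubseteq\delta(a,b,c)^{1-i}\sqcap\forall S.K^i_{bc},\tag{4}$$
$$h^i\sqsubseteq F,\qquad\exists S.F\sqsubseteq F,\tag{5}$$
$$\exists R.F\sqsubseteq\exists R.(N\sqcap V_i),\qquad V_i\sqsubseteq a^i\sqcap\exists S.V_i.\tag{6}$$

Only (1) is not Horn. Axioms (4) perform one step of $M$, reading one track and writing the other. The point of the construction is that the Horn consequences of $\mathcal T_M$ iterate this step.

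**Lemma 4.** *If $M$ halts, then $\mathcal T_M$ is equivalent to a horn$\mathcal{ALC}$-TBox.*

*Proof.* For $w=w_0\dots w_k$, let $L^i_w=w_0^i\sqcap\exists S.(w_1^i\sqcap\dots\sqcap\exists S.w_k^i)$. We claim that $\mathcal T_M$ entails the Horn inclusions
$$E\sqcap\exists R.(N\sqcap L^i_w)\ \sqsubseteq\ \exists R.\big((O\to W_{1-i})\sqcap(N\to L^{1-i}_{f(w)})\big).\tag{7}$$
Let $x$ satisfy the left-hand side with witness $y$, and let $z$ witness (1) at $x$. We use (2) in each of the following cases.

- If $z$ satisfies $\neg N\sqcap\neg O$ or $W_{1-i}$, then $z$ witnesses the right-hand side.
- If $z$ satisfies $W_i$, then $y$ satisfies $L^{1-i}_{f(w)}$ by (4), so $y$ is a witness.
- If $z$ satisfies $F$, then (6) gives a successor in $N\sqcap V_{1-i}$. It satisfies every $L^{1-i}_v$, so it is a witness.

Suppose that $c_n$ has a halting letter at position $k$. We show that (2)–(6), together with the finitely many inclusions (7) for $|w|=k+1$, entail (1).

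Assume that $x$ violates (1). Then every $R$-successor of $x$ satisfies $N\sqcup O$, and none satisfies $W_0$, $W_1$ or $F$. So any witness for the right-hand side of (7) at $x$ satisfies $N\sqcap L^{1-i}_{f(w)}$. Start with (3) and apply (7) $n$ times. This gives an $R$-successor of $x$ in $L^{n\bmod2}_v$, where $v$ is the prefix of $c_n$ of length $k+1$. By (5), this successor satisfies $F$, a contradiction. ∎

**Lemma 5.** *If $M$ does not halt, then $\mathcal T_M$ is not preserved under global Horn simulations.*

*Proof.* A *column* is an infinite labelled $S$-chain, and its first element is its *head*. The *meet* of two columns is obtained by intersecting their labels position by position. We use the following columns, which have only the labels listed:

- $v_n$ has $N$ at its head and carries $c_n$ on track $n\bmod2$;
- $v'$ is $v_0$ with $J$ added at the head and $I$ everywhere else;
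- $e$ has $N$ at its head, and $o$ has $O$ at its head;
- $o_i$ has $O$ and $W_i$ at its head;
- $u_i$ has $N$ at its head, and has $V_i$, $F$ and all $a^i$ everywhere.

Let $\mathcal W=\{v',e,o,v_0,v_1,\dots\}$. For $x\in\mathcal W\cup\{o_i\}$, obtain $x^{(i)}$ by adding $K^i_{\square\square}$ at the head of $x$ and closing under the second axiom of (4). If $x$ carries $c_n$ on track $i$, this writes $c_{n+1}$ on the other track. Otherwise it writes no letters. Thus track $j$ of $x^{(i)}$ is either empty or carries some $c_m$ with $m\equiv j\pmod 2$.

Let $\mathfrak A$ consist of all these columns and three elements $r_0,r_1,r_2$ labelled $E$. For $i=0,1$, the $R$-successors of $r_i$ are the heads of the columns $x^{(i)}$. Those of $r_2$ are the heads of the columns in $\mathcal W\cup\{u_0,u_1\}$. Axiom (1) is witnessed by $o_i^{(i)}$ at $r_i$ and by $u_0$ at $r_2$. Halting letters occur only in $u_0$ and $u_1$, so (5) holds. The other axioms hold by construction. Hence $\mathfrak A\models\mathcal T_M$.

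Obtain $\mathfrak B$ by adding an element $b$, labelled $E$, whose $R$-successors are the heads of the columns in $\mathcal W$. Then $b$ violates (1). Let $Z$ consist of

- the pairs $(\{a\},a)$, for $a$ in $\mathfrak A$;
- the pairs $(\{x(k),x'(k)\},y(k))$, where $y\in\mathcal W$ is the meet of columns $x,x'$ of $\mathfrak A$, and $x(k)$ denotes the $k$th element of $x$;
- the pair $(\{r_0,r_1,r_2\},b)$.

Pairs of the first two kinds clearly satisfy Definition 1. Consider the last pair. Condition *(atom)* is immediate. Condition *(sim)* holds because each column in $\mathcal W$ occurs below each $r_i$, possibly with more labels. Condition *(back)* holds because every successor of $b$ is a successor of $r_2$.

For *(forth)*, let $Y$ contain the heads of columns $x_0,x_1,x_2$ below $r_0,r_1,r_2$, respectively. If $x_2\in\mathcal W$, a pair of the first kind is an answer. Otherwise $x_2=u_j$ for some $j$. If $x_0$ or $x_1$ has $N$ at its head, then its meet with $u_j$ is $e$ or some $v_m$. If neither has, then the meet of $x_0$ and $x_1$ is $o$. In both cases a pair of the second kind is an answer. Hence $\mathfrak A\preceq\mathfrak B$. ∎

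Lemmas 4 and 5 prove Theorem 2.

**Corollary 2 (finite structures and depth).**

*(i) There is no recursively enumerable relation between finite structures such that an $\mathcal{ALC}$-TBox of depth 1 is preserved under it iff the TBox is equivalent, over finite structures, to a horn$\mathcal{ALC}$-TBox.*

*(ii) Some $\mathcal{ALC}$-TBox of depth 1 is preserved under global Horn simulations between finite structures, but is not equivalent over finite structures to a horn$\mathcal{ALC}$-TBox.*

*(iii) For those $\mathcal{ALC}$-TBoxes that have a horn$\mathcal{ALC}$ equivalent, no computable function of the TBox bounds the least depth of such an equivalent.*

*Proof.* Equivalence over finite structures is equivalence. A relation as in (i) would therefore let us enumerate the non-definable TBoxes of depth 1 by searching for finite counterexamples to preservation. This contradicts Theorem 2.

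Part (ii) follows from (i), since $\preceq$ is decidable on finite structures and preserves horn$\mathcal{ALC}$-TBoxes.

For (iii), symbols not occurring in the given TBox can be eliminated from an equivalent by interpreting them as empty. Up to equivalence, there are finitely many horn$\mathcal{ALC}$-TBoxes of a given depth and vocabulary, and representatives can be computed. A computable bound would thus make definability decidable. ∎

## V. Failure of Expressive Completeness for hornGF

In GF, quantifiers have the forms $\exists\mathbf y\,(G\wedge\psi)$ and $\forall\mathbf y\,(G\to\psi)$, where the atom $G$ contains all free variables of $\psi$. The fragment $\mathrm{GF}^\exists$ is built from atoms using $\wedge$, $\vee$ and guarded $\exists$. The fragment hornGF is built from atoms, $\top$ and $\bot$ using $\wedge$, both guarded quantifiers, and implications $\lambda\to\psi$ with $\lambda\in\mathrm{GF}^\exists$. Equalities count as atoms.

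A *link* $(\Pi,\mathbf b)$ consists of a guarded tuple $\mathbf b$ of $\mathfrak B$ and a nonempty set $\Pi$ of homomorphisms from the substructure on $\mathbf b$ to $\mathfrak A$. Its *images* are the tuples $p(\mathbf b)$ with $p\in\Pi$.

**Definition 2 (local guarded Horn simulation).** A local guarded Horn simulation is a set $Z$ of links such that every $(\Pi,\mathbf b)\in Z$ satisfies:

- *(atom)* an atom true in all images is true of $\mathbf b$;
- *(forth)* if $\mathbf b_0$ is a nonempty subtuple of $\mathbf b$, $G$ is an atom, and $Y$ is a set of tuples satisfying $G$ that contains an extension of each $p(\mathbf b_0)$, then $Z$ has a link on an extension of $\mathbf b_0$ with all images in $Y$;
- *(back)* every guarded tuple of $\mathfrak B$ has a link in $Z$, each of whose maps agrees with some $p\in\Pi$ on their common domain;
- *(sim)* every $p\in\Pi$ belongs to a guarded simulation from $\mathfrak B$ to $\mathfrak A$.

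Here a guarded simulation is a set of partial homomorphisms on guarded sets such that, for each member and each guarded set, some member defined on that set agrees with it on their common domain.

The guarded Horn simulations of [1] satisfy these conditions. So do the generalized guarded Horn simulations of [1] from a family of structures, with $\mathfrak A$ the disjoint union of the family. Both notions impose further conditions that we do not need. A formula is *preserved* if its truth in all images of a link implies its truth at $\mathbf b$.

**Theorem 3 (failure of expressive completeness).** *There is a GF-formula $\varphi(w)$ that is preserved under all local, and hence all ordinary and generalized, guarded Horn simulations, but is not equivalent to a hornGF-formula, even over finite structures.*

### A. The formula

The letters $t,u,y,z$ stand for ordered *pairs* of variables or elements, and $\bar t$ is the reverse of $t$. The letter $x$ stands for a single one. The unary predicates $N,Q,P_0,P_1$, when applied to a pair, refer to its first component. The other atoms are $R(w,x,t)$, $T(w,t,y)$ and $S(w,y,z)$. We call $w$ the *anchor* and omit it from the notation. Put
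$$s_i(t)=\forall y\,(T(t,y)\to P_i(y)),\qquad \mathrm{dbl}(x)=\exists t\,(R(x,t)\wedge R(x,\bar t)),$$
$$\mathrm{nb}(x)=\forall t\,\big(R(x,t)\to\exists y\,(T(t,y)\wedge\neg(P_0(y)\wedge P_1(y)))\big).$$
In the implications below, all free variables except $w$ are universally quantified, with the first atom as guard:

- $\alpha_i$, for $i=0,1$: $\ R(x,t)\wedge s_i(t)\wedge\mathrm{nb}(x)\to\mathrm{dbl}(x)$;
- $\alpha_2$: $\ S(y,z)\wedge\neg N(y)\to Q(y)$;
- $\beta$: $\ R(x,t)\wedge\mathrm{nb}(x)\to\mathrm{dbl}(x)$.

Their premises are in hornGF and their conclusions are in $\mathrm{GF}^\exists$. Let $\eta(w)$ be the conjunction of the following hornGF-formulas:

- (H1) $T(t,y)\to T(\bar t,\bar y)$ and $S(y,z)\to S(\bar y,\bar z)$;
- (H2) $R(x,t)\to\exists y\,T(t,y)$, $\ T(t,y)\to\exists z\,S(y,z)$ and $S(y,z)\to\exists u\,S(z,u)$;
- (H3) $S(y,z)\to(P_i(y)\leftrightarrow P_i(z))$, for $i=0,1$;
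- (H4) $S(y,z)\wedge Q(y)\wedge N(\bar z)\to P_0(y)$;
- (H5) $S(y,z)\wedge Q(y)\wedge P_1(\bar y)\to P_0(y)$;
- (H6) $R(x,t)\wedge R(x,\bar t)\to\exists u\,\big(R(x,u)\wedge R(x,\bar u)\wedge\exists y\,(T(u,y)\wedge\theta)\big)$, where
$$\theta=\neg P_0(\bar y)\wedge\big((P_0(y)\vee Q(y))\to s_0(u)\big)\wedge\big(N(y)\to s_1(\bar u)\big);$$
- (H7) for $j=0,1,2$, the formula saying that some tuple satisfies the premise of $\alpha_j$.

Finally, let
$$\varphi(w)=\eta\wedge(\alpha_0\wedge\alpha_1\wedge\alpha_2\to\beta).$$
Every guard contains $w$. So the truth of $\varphi$ at an element is unchanged when its structure is placed in a disjoint union.

### B. Preservation

A *path* is an infinite sequence $y_0,y_1,\dots$ with $S(y_k,y_{k+1})$ for all $k$, under a fixed anchor. It is an *$N$-path* if every $y_k$ satisfies $N$. It is *clean* if no $y_k$ satisfies $P_0$ or $Q$. Player 1 will choose his move according to whether an $N$-path exists, which is not an FO property.

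**Lemma 6.** *Local guarded Horn simulations preserve $\varphi$.*

*Proof.* The usual induction on formulas gives two facts about links that contain the anchor. Formulas of $\mathrm{GF}^\exists$ pass from $\mathbf b$ to every image. A hornGF-formula whose guards all contain the free variable $w$ holds at $\mathbf b$ if it holds in all images.

Suppose that $\varphi$ holds in all images of a link on $w$ but fails in $\mathfrak B$. Then $\mathfrak B$ satisfies $\eta$, all $\alpha_j$ and $\neg\beta$ at $w$. All moves below keep $w$, so the set of its images can only shrink.

*Step 1: making all image anchors satisfy $\beta$.* For $j=0,1,2$ in turn, use (H7) to choose, for each image anchor, a tuple satisfying the premise of $\alpha_j$. Whenever possible, choose it so that it violates the conclusion. Apply *(forth)*. The answer satisfies the premise, and hence the conclusion. So all its images satisfy the conclusion. By the choice of tuples, every remaining anchor satisfies $\alpha_j$. After the three moves, every remaining anchor also satisfies $\beta$.

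Let $(b,m)$ violate $\beta$ in $\mathfrak B$. By $\alpha_0$ and $\alpha_1$, the pair $m$ satisfies neither $s_0$ nor $s_1$, and the same holds for every other $m$ with $R(b,m)$. Use *(back)* to move to a link on $(w,b,m)$.

*Step 2: choosing successors.* We claim that each image $r$ of $b$ has, under its anchor, pairs $t,y$ with $R(r,t)$ and $T(t,y)$ such that one of the following holds:

- (a) $s_0(t)$, and no $N$-path starts at $y$;
- (b) $s_1(t)$, and a clean path starts at $y$;
- (c) $s_0(t)$ and $s_1(t)$.

If $\mathrm{nb}(r)$ fails, we obtain (c) using (H2). Otherwise $\beta$ gives $\mathrm{dbl}(r)$. Take $u$ and $y$ from (H6).

Suppose that an $N$-path $(y_k)$ starts at $y$. Then $s_1(\bar u)$ holds. By (H1), $(\bar y_k)$ is a path. It avoids $P_0$ by $\theta$ and (H3), and therefore avoids $Q$ by (H4). So $\bar u,\bar y$ satisfy (b).

Suppose that no $N$-path starts at $y$. By (H2) some path $(y_k)$ does, and by $\alpha_2$ some $y_k$ satisfies $Q$. If $Q(y)$ holds, then $s_0(u)$ holds by $\theta$. Otherwise $N(y)$ holds, so $s_1(\bar u)$ and $P_1(\bar y)$ hold. Then (H3) and (H5) give $P_1(\bar y_k)$, $P_0(y_k)$ and $P_0(y)$, and again $s_0(u)$. So $u,y$ satisfy (a). This proves the claim.

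Apply *(forth)* to the chosen pairs $t$ and then to the chosen pairs $y$. We obtain a link on some $(w,m,z_0)$ with $R(b,m)$, all of whose images fall under (a), (b) or (c). As $m$ fails $s_1$, some image fails $s_1$ and so falls under (a). As $m$ fails $s_0$, some image falls under (b).

*Step 3: forcing an $N$-path from $z_0$.* We maintain a link containing $z_k$ such that every image of $z_k$ either satisfies $P_0$ or starts a clean path, and at least one image starts a clean path. This holds for $k=0$. Since the maps are homomorphisms, $z_k$ satisfies neither $P_0$ nor $Q$.

For each image in $P_0$, choose any $S$-successor; it is in $P_0$ by (H3). For each other image, choose the next pair on a clean path. Then *(forth)* gives a link on $(w,z_k,z_{k+1})$ with $S(z_k,z_{k+1})$. By *(atom)*, some image of $z_k$ in the new link is outside $P_0$, and its chosen successor starts a clean path. So the invariant is maintained.

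By $\alpha_2$, $(z_k)$ is an $N$-path. By *(sim)*, applied to the link on $(w,m,z_0)$, every image of $z_0$ starts an $N$-path. This contradicts the existence of an image under (a). ∎

The proof uses only isomorphism-invariant properties of images, so it also works if the sets $Y$ must be closed under isomorphism. In a family of finite structures, every such set is an intersection of FO-definable sets. Over finite structures, $\varphi$ is therefore also preserved under the FO-restricted simulations of [1].

### C. Two structures

We construct $\mathfrak A\subseteq\mathfrak B$ with a single anchor $w$, such that $\varphi(w)$ holds in $\mathfrak A$ and fails in $\mathfrak B$.

*Gadgets.* A gadget has two unlabelled elements $0$ and $1$, called *ports*, and some *strands*. Each port is the *partner* of the other, and we identify port $i$ with the pair $(i,1-i)$. A strand $\sigma$ has elements $(\sigma,k,i)$ for $k<\omega$ and $i\in\{0,1\}$. Writing $y^\sigma_{k,i}=((\sigma,k,i),(\sigma,k,1-i))$, we add all facts $T(i,y^\sigma_{0,i})$ and $S(y^\sigma_{k,i},y^\sigma_{k+1,i})$. The *full* strand $\mathbf 1$ has all four unary predicates everywhere.

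The gadget $g_*$ has only the strand $\mathbf 1$. For $n\le\omega$, the gadget $g_n$ has strands $\mathbf 1$ and $\rho$, where $(\rho,k,i)$ satisfies

- $N$ iff $k<n$, and $Q$ iff $k+1\ge n$;
- $P_0$ iff $i=0$ and $n<\omega$, and $P_1$ iff $i=1$ and $n>0$.

For $n\le\omega$, the gadget $h_n$ has four strands $(\sigma,\sigma')\in\{\rho,\mathbf 1\}^2$. A *left projection* fixes the ports and sends $((\sigma,\sigma'),k,i)$ to $(\sigma,k,i)$. A *right projection* swaps the ports and sends this element to $(\sigma',k,1-i)$.

- For $n<\omega$, $h_n$ has a left projection to $g_n$ and a right projection to $g_{n+1}$.
- The gadget $h_\omega$ has a left projection to each $g_j$ with $j<\omega$, and a right projection to $g_\omega$.

"Almost all left projections" means the only one if $n<\omega$, and refers to a fixed nonprincipal ultrafilter on $\omega$ if $n=\omega$. An element of $h_n$ satisfies a unary predicate iff its images under the right projection and almost all left projections do. In particular, every gadget has a full strand.

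Take countably many copies of each gadget. The *sort* of a port is $(g,i)$ if it is port $i$ of a copy of $g$. The left and right *parents* of $(h_n,i)$ are the sorts of its images under the projections. A set of sorts *covers* a sort if it contains that sort, or if the sort has parents and the set contains its right parent and almost all its left parents. We use the same word for ports, referring to their sorts.

*Roots.* For a set $x$ of ports and $t\in x$, call $(x,t)$ an *edge*. It is *double* if $\bar t\in x$, and *single* otherwise. The *profile* $(K_x,D_x)$ consists of the sets of sorts reached by single and by double edges. We call $x$ a *root* if

- (p1) $D_x\subseteq K_x$;
- (p2) with each $(h_n,i)$, the set $D_x$ contains its right parent and almost all its left parents;
- (p3) either $D_x$ contains some $(g_n,0)$, or $D_x=\emptyset$ and $(g_*,0)\in K_x$.

Since there are infinitely many copies, every pair $(K,D)$ satisfying these conditions, with $D$ closed under partners, is the profile of a root. We may also prescribe finitely many of its edges, of appropriate sorts and in distinct copies.

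The structure $\mathfrak A$ consists of $w$, the gadget copies and all roots, with $R(x,t)$ iff $t\in x$. The structure $\mathfrak B$ has one more set of ports $b$, which we also call a root, with $D_b=\emptyset$ and
$$K_b=\{(g_0,1),(g_\omega,0)\}\cup\{(h_n,0)\mid n\le\omega\}.$$

**Lemma 7.** *$\mathfrak A\models\varphi(w)$ and $\mathfrak B\not\models\varphi(w)$.*

*Proof.* Conditions (H1) and (H2) are immediate. Conditions (H3)–(H5) hold in $g_*$ and in each $g_n$ by inspection. They pass to $h_n$ because they are universal Horn conditions. For (H6), use (p3), taking for $u$ a port of sort $(g_n,0)$ and $y=y^\rho_{0,0}$. For (H7), use a root with $K=D=\{(g_1,0),(g_1,1)\}$ and the strand $\rho$ of $g_1$. Condition (p3) also gives $\beta$. So $\mathfrak A\models\varphi(w)$.

No port of $b$ satisfies $s_0$ or $s_1$, and $b$ has no double edge. So $b$ violates $\beta$, while $\alpha_0$ and $\alpha_1$ hold in $\mathfrak B$. For $\alpha_2$, the only nontrivial strand is $(\rho,\rho)$ in $h_n$. It has $N$ at all levels $k<n$ and $Q$ at all levels $k\ge n$. Hence $\mathfrak B\not\models\varphi(w)$. ∎

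### D. Transfer of hornGF-formulas

For a nonempty set $X$ of roots of $\mathfrak A$ and a root $x$ of $\mathfrak B$, write $X\triangleright x$ if the following hold for both $L=K$ and $L=D$:

- (r1) every choice of one sort from each $L_r$, $r\in X$, covers a member of $L_x$;
- (r2) $\bigcup_{r\in X}L_r$ covers every member of $L_x$;
- (r3) if $L_x\ne\emptyset$, then $L_r\neq\emptyset$ for all $r\in X$.

Condition (r1) is vacuous if some $L_r$ is empty.

**Lemma 8.** *Every root $x$ of $\mathfrak B$ has some $X\triangleright x$.*

*Proof.* If $x\ne b$, take $\{x\}$. For $b$, take a root with profile $(\{(g_*,0)\},\emptyset)$ and, for each $n\le\omega$, a root with $K=D=\{(g_n,0),(g_n,1)\}$.

Only (r1) for $K$ needs an argument. Suppose that the sorts $(g_n,i_n)$ are chosen. If $i_0=1$ or $i_\omega=0$, a member of $K_b$ is chosen. Otherwise, either $i_n=0$ and $i_{n+1}=1$ for some finite $n$, which covers $(h_n,0)$, or $i_n=0$ for all finite $n$, which covers $(h_\omega,0)$. ∎

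A *match* $(\Pi,C)$ consists of a set $C\subseteq\mathrm{dom}(\mathfrak B)\setminus\{w\}$ and a nonempty set $\Pi$ of maps from $C\cup\{w\}$ to $\mathfrak A$ that fix $w$. It must be of one of four kinds.

- *Trivial:* $C=\emptyset$.
- *Gadget:* $C$ is a nonempty subset of a guarded set and lies in one gadget copy. The set $\Pi$ is induced either by the natural isomorphism onto a copy of the same gadget, or by the right projection and almost all left projections, each into one copy.
- *Root:* $C=\{x\}$, and the images of $x$ form a set $X\triangleright x$.
- *Edge:* $C=\{x,m,\bar m\}$ for an edge $(x,m)$. The maps send it to edges and respect partners. The images of $x$ form a set $X\triangleright x$, the images of $m$ cover $m$, and $(x,m)$ is double iff all its images are.

The identity on a guarded set of $\mathfrak A$ gives a match. An edge match restricts to a root match. After discarding some maps, it also restricts to a gadget match on $\{m,\bar m\}$.

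**Lemma 9.** *Let $(\Pi,C)$ be a match, $\mathbf c$ a tuple in $C\cup\{w\}$, and $\psi$ a hornGF-formula. If $\mathfrak A\models\psi(p(\mathbf c))$ for all $p\in\Pi$, then $\mathfrak B\models\psi(\mathbf c)$.*

*Proof.* First eliminate vacuous quantifiers and, by substitution, equality guards that contain a free variable. We argue by induction on $\psi$.

The maps in a match are injective and respect levels and partners. Together with the definition of the labels of $h_n$ and the condition on double edges, this proves the atomic case. The cases $\top$, $\bot$ and $\wedge$ are immediate.

**Implications $\lambda\to\psi'$.** Suppose $\mathfrak B\models\lambda(\mathbf c)$. It suffices to shrink $\Pi$ to a match in all of whose images $\lambda$ holds. We do this by extending each $p\in\Pi$ to all of $\mathfrak B$.

Any gadget can be *collapsed* homomorphically onto the ports and full strand of any other, with either bijection between the ports. Also, for any finitely many gadget copies there is a root $r^*$ with double edges to all of them.

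For a trivial match, collapse all gadgets onto one and send all roots to $r^*$. For a root or edge match, collapse the gadgets adjacent to $x$ so that its edges go to edges of $p(x)$, double edges go to double edges, and $m$, if present, goes to $p(m)$. This is possible by (r3), using at most three target copies. Collapse all other gadgets onto one of these copies, and send all other roots to $r^*$. In these cases $p$ extends to a homomorphism, which preserves $\lambda$.

For a gadget match, use the given isomorphism or projection on the copy containing $C$. Collapse all other gadgets onto its target and send all roots to $r^*$. This is a homomorphism, except that a left projection of $h_\omega$ may lose unary facts. Each such fact is preserved by almost all left projections, and $\lambda(\mathbf c)$ is witnessed by finitely many facts. So almost all left projections preserve $\lambda(\mathbf c)$, and we discard the rest.

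**Quantifiers.** Let $\mathbf c$ now list the values of the free variables of the quantified formula. The induction hypothesis applies once we have done the following.

- For $\exists$, choose a witness for each $p\in\Pi$. Find an instance of the guard extending $\mathbf c$, with a match whose images are among the chosen witnesses.
- For $\forall$, take an instance of the guard extending $\mathbf c$. Find a match on it such that each map preserves the guard and agrees on $\mathbf c$ with a member of $\Pi$.

The anchor occurs in the first position of every non-unary fact and nowhere else, so we disregard it. We distinguish cases according to the remaining elements of $\mathbf c$.

*Case 1: a root $x$ only.* Pass to a root match with $X\triangleright x$.

For $\exists$, one edge is chosen at each $r\in X$. If all are double, (r1) for $D$ gives a double edge of $x$ whose port is covered by the chosen ports. Otherwise, (p1) and (r1) for $K$ give such a single edge. In both cases the chosen edges form an edge match.

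For $\forall$, match a single edge of $x$ with all single edges of members of $X$, and a double edge with all their double edges. This is an edge match by (r2) and (r3).

*Case 2: no elements.* All maps agree on $\mathbf c$. For $\exists$, use the identity on one witness. For $\forall$, use the identity if the instance avoids $b$, and otherwise use Lemma 8 and Case 1.

*Case 3: a root and a port.* The match is an edge match and the guard is an $R$-atom. In $\mathfrak B$ and in every image, the positions of $\mathbf c$ determine the only possible instance, and it lies within the matched edge. So the same match serves, by the atomic case.

*Case 4: gadget elements only, with guard $T$ or $S$.* Pass to a gadget match. The case of an isomorphism is clear. For projections, $\forall$ is also clear, since they preserve $T$ and $S$.

Consider $\exists$. If $\mathbf c$ contains a strand element, then its position in the guard determines the fact in every image. These facts are the projections of the corresponding fact of $h_n$. Otherwise $\mathbf c$ consists of ports, and each witness amounts to a choice of strand. Almost all left projections choose the same $\sigma\in\{\rho,\mathbf 1\}$, and the right projection chooses some $\sigma'$. Answer in the strand $(\sigma,\sigma')$ and discard the other left projections.

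*Case 5: gadget elements only, with guard $R$.* Pass to a gadget match. If the guard is satisfiable here, then $\mathbf c$ determines a port $m$ with images $t_p$, and the quantifier ranges over the edges $(x,m)$.

For $\exists$, let $(r_p,t_p)$ be the chosen edges. Let $K$ be the union of the $K_{r_p}$ together with the sort of $m$. Let $D$ be empty if some $D_{r_p}$ is empty, and the union of the $D_{r_p}$ otherwise. If all chosen edges are double, add the sorts of $m$ and $\bar m$ to both $K$ and $D$.

Conditions (p1)–(p3) hold for $(K,D)$. For (p2) in the last case, note that $D$ contains the sorts of all $t_p$ and $\bar t_p$. Take a root $x$ with this profile and with an edge to $m$ that is double iff all chosen edges are. Then $\{r_p\mid p\in\Pi\}\triangleright x$. Indeed, any sort chosen in (r1) already belongs to $L_x$, condition (r2) holds because the $t_p$ cover $m$, and (r3) holds by construction. So we have an edge match.

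For $\forall$, suppose first that $(x,m)$ is double. Then $x\ne b$. By (p2), we can shrink $\Pi$ to a gadget match in which all $t_p$ have their sorts in $D_x$. For each $p$, take a root with the profile of $x$ and a double edge to $t_p$. These edges form an edge match.

Suppose finally that $(x,m)$ is single, and take $X\triangleright x$ from Lemma 8. For $r\in X$ and $p\in\Pi$, let $r^p$ be a root with a single edge to $t_p$, whose profile is that of $r$ with the sort of $t_p$ added to $K_r$. We claim that $\{r^p\mid r\in X,\ p\in\Pi\}\triangleright x$.

Only (r1) for $K$ is not directly inherited from $X$. Consider a choice of sorts. If for every $r$ some $r^p$ chooses a member of $K_r$, then (r1) for $X$ applies. Otherwise there is an $r$ such that every $r^p$ chooses the sort of $t_p$. These sorts cover the sort of $m$, which lies in $K_x$. This proves the claim, and the edges $(r^p,t_p)$ form the required match. ∎

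*Proof of Theorem 3.* Preservation is Lemma 6. By Lemma 9 for the trivial match, every hornGF-formula true at $w$ in $\mathfrak A$ is true at $w$ in $\mathfrak B$. By Lemma 7, $\varphi$ is therefore not equivalent to a hornGF-formula. By the finite model property of GF, it is not equivalent to one over finite structures either. ∎

## VI. Conclusion and Outlook

Over arbitrary structures, unrestricted Horn simulations characterize horn$\mathcal{ALC}$-definability and interpolation, also under a TBox. For TBoxes this characterization cannot be made effective, and it fails over finite structures. For hornGF, unrestricted simulations do not give expressive completeness in either setting.

We do not know whether hornGF-definability of GF-formulas is decidable. The formula of Theorem 3 uses predicates of arity five, so it is also open whether a counterexample exists over binary vocabularies, and whether Theorem 1 extends to inverse roles.

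## References

[1] J. C. Jung, F. Papacchini, F. Wolter and M. Zakharyaschev. Model comparison games for Horn description logics. *LICS*, 2019. arXiv:1904.06919.

[2] C. Lutz, R. Piro and F. Wolter. Description logic TBoxes: model-theoretic characterizations and rewritability. *IJCAI*, 2011. arXiv:1104.2844.

[3] M. Kaminski and B. Cuenca Grau. Computing Horn rewritings of description logics ontologies. *IJCAI*, 2015. arXiv:1504.05150.

[4] M. Fortin, B. Konev and F. Wolter. Interpolants and explicit definitions in extensions of the description logic EL. arXiv:2202.07186, 2022.

[5] J. van Benthem, B. ten Cate and X. Yang. When do modal definability and preservation theorems transfer to the finite? arXiv:2603.12171, 2026.

[6] J. Barwise and J. van Benthem. Interpolation, preservation, and pebble games. *J. Symbolic Logic* 64(2), 1999.

[7] C. C. Chang and H. J. Keisler. *Model Theory*, 3rd ed. North-Holland, 1990.

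[8] E. Grädel. On the restraining power of guards. *J. Symbolic Logic* 64(4), 1999.
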